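\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lc}{lc}

\begin{document}

\title{Collisions at degree $p^{2}$ by comparing degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In characteristic $p$, a polynomial of degree $p^{2}$ may be a composition
$g\circ h$ in several essentially different ways. Blankertz, von zur Gathen,
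and Ziegler classified these collisions over perfect fields, using the
ramification theory of function fields, and deduced the exact number of
decomposable polynomials of degree $p^{2}$ over a finite field.

We give a short and self-contained proof of both results. One division with
remainder shows that $g$ has at most one critical value. One coefficient of a
Laurent series then dictates the root multiplicities at that value. The
classification holds over every field of characteristic $p$, perfect or not.
\end{abstract}

\noindent\textbf{Keywords.} finite fields, wild polynomial decomposition,
equal-degree collisions, counting decomposable polynomials

\section{Introduction}

A polynomial $f$ over a field $F$ is \emph{decomposable} if it can be written
as a \emph{composition} $f=g\circ h=g(h)$ of polynomials of degree at least
$2$. \citet{rit22} determined how two such representations of a complex
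polynomial can differ, and \citet{eng41} and \citet{lev42} found algebraic
proofs in characteristic zero. For positive characteristic $p$, see
\citet{dorwha74} and \citet{zan93}. In the \emph{tame case} $p\nmid\deg g$, the
pair $(g,h)$ is determined, up to linear polynomials, by $f$ and $\deg g$. In
the \emph{wild case} $p\mid\deg g$ this fails, and inequivalent pairs with the
same degrees and the same composition form a \emph{collision}.

To count the decomposable polynomials over a finite field, one has to control
such coincidences. The problem goes back to \citet{gie88}, and \citet{gat09}
gives estimates for general degrees. The degree $p^{2}$ was taken up by
\citet*{ggz10} and settled by \citet*{bgz13}. They show that every collision at
this degree belongs to one of three explicit families
(Theorem~\ref{thm:class} below) and obtain an exact count
(Theorem~\ref{thm:main}). The survey of \citet{gatzie14} puts these results in
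context.

The only proof known to us is that of \citet{bgz13}, with an earlier version in
\citet{bla11}. Most of it serves to find the root multiplicities of $g-c$ for
constants $c$. It turns a collision into a diagram of function fields, and
counts the places of a compositum by Abhyankar's Lemma and tensor products of
completions. A double count then gives divisibility conditions on the
multiplicities, and these are solved by a case analysis and a lemma on
bipartite graphs. The final count quotes results on the roots of
$x^{p+1}+ax+b$ due to \citet{blu04} and \citet{ggz10}.

We find the multiplicities by a different argument, which needs none of these
tools. For a collision $f=g\circ h=g^{*}\circ h^{*}$ with $f'\neq0$, a first
comparison of degrees is followed by three steps (Section~\ref{sec:mult}).
\begin{itemize}
\item The remainder of $g$ on division by $g'$ is a constant $c$
  (Lemma~\ref{lem:division}). Let $e_{0},\dots,e_{\ell}$ be the root
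  multiplicities of $g-c$.
\item For $0\leq\lambda<1$, the integers $\sum_{i}\floor{\lambda e_{i}}$ are
  roots of a single polynomial over $F$ of degree $\floor{(p-1)/\ell}$
  (Lemmas~\ref{lem:floor} and \ref{lem:few}).
\item This step function of $\lambda$ can have so few values only if all its
  jumps have the largest possible height. That determines the $e_{i}$
  (Proposition~\ref{pro:shape}).
\end{itemize}
The classification follows in Section~\ref{sec:class} and the count in
Section~\ref{sec:count}. Everything beyond textbook algebra is proved here.

Several ingredients are not new. From \citet{bgz13} we take the statements, the
terminology, the plan of finding multiplicities first, and the two short
calculations that end the proof of Proposition~\ref{pro:pair}. The families in
Sections~\ref{sec:def} and \ref{sec:explicit} are known and are credited there.
Lemma~\ref{lem:diff} is the usual reason for uniqueness in the tame case. The
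equality of the four degrees in Lemma~\ref{lem:degrees} appears in
\citet{ggz10} and \citet{bgz13}. Division with remainder was already Engstrom's
tool in the tame case; see the discussion in \citet*[Section~4]{bwz09}. The
exponents $\floor{\lambda e_{i}}$ are familiar from bases of differentials on
cyclic covers of the line.

\section{Definitions and examples}
\label{sec:def}

Let $F$ be any field of characteristic $p>0$ and $K$ an algebraic closure of
$F$. We write $\lc(f)$ for the leading coefficient of a nonzero polynomial $f$
and $\mult_{\beta}(f)$ for the multiplicity of $\beta\in K$ as a root of $f$.
We call $f$ \emph{original} if $f(0)=0$, and put
\begin{align*}
P_{n}(F)&=\{f\in F[x]\colon f\text{ is monic and original, }\deg f=n\},\\
D_{n}(F)&=\{f\in P_{n}(F)\colon f\text{ is decomposable}\}.
\end{align*}
If $f=g\circ h$ is monic and original, we can give $g$ and $h$ the same
properties by inserting a linear polynomial and its inverse between them. So a
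\emph{decomposition} of $f\in P_{p^{2}}(F)$ will mean a pair
$(g,h)\in P_{p}(F)^{2}$ with $f=g\circ h$. Its \emph{right component} $h$ is
nonconstant, and hence $f$ and $h$ determine its \emph{left component} $g$. A
\emph{$k$-collision} is a set of $k$ decompositions of one polynomial.

Over a finite field $\Fq$ of characteristic $p$, let $c_{k}$ be the number of
$f\in P_{p^{2}}(\Fq)$ with exactly $k$ decompositions. There are $q^{2p-2}$
pairs $(g,h)$ in all, so that
\begin{equation}\label{eq:loss}
\#D_{p^{2}}(\Fq)=q^{2p-2}-\sum_{k\geq2}(k-1)c_{k}.
\end{equation}

\begin{example}\label{exa:frob}
Let $h\in P_{p}(F)\setminus\{x^{p}\}$, and let $\varphi(h)$ arise from $h$ by
raising each coefficient to the $p$th power. Then
$h^{p}=x^{p}\circ h=\varphi(h)\circ x^{p}$. Following \citet{ggz10}, we call
this a \emph{Frobenius collision}.
\end{example}

\begin{lemma}\label{lem:frob}
If $f\in P_{p^{2}}(F)$ has a $2$-collision and $f'=0$, then $f$ has exactly two
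decompositions, and they form a Frobenius collision.
\end{lemma}

\begin{proof}
Since $f'=g'(h)h'$, every decomposition has $g=x^{p}$ or $h=x^{p}$. In either
case $f$ determines the other component. So there is exactly one decomposition
of each kind, and they are those of Example~\ref{exa:frob}.
\end{proof}

The \emph{shift} of $f\in P_{n}(F)$ by $w\in F$ is $f^{[w]}=f(x+w)-f(w)$.
Shifting is an action of the additive group of $F$, and
$(g,h)\mapsto(g,h)^{[w]}=(g^{[h(w)]},h^{[w]})$ maps the decompositions of $f$
bijectively to those of $f^{[w]}$.

\section{Explicit collisions at degree $p^{2}$}
\label{sec:explicit}

There are two more families. The first consists of subadditive polynomials and
is described by \citet{henmat99}.

\begin{fact}\label{fac:S}
Let $p-1=\ell m$ with positive integers $\ell$ and $m$. For
$a,v\in F^{\times}$ and $u\in F$, put
\begin{gather*}
S_{m,a}=x(x^{\ell}-a)^{m},\qquad
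S(u,v,m)=x(x^{\ell(p+1)}-ux^{\ell}+v)^{m},\\
T=\{t\in F\colon t^{p+1}-ut+v=0\}.
\end{gather*}
Then $S_{m,b}\circ S_{m,a}=S(a^{p}+b,ab,m)$ for all $a,b\in F^{\times}$. This
composition equals $S(u,v,m)$ if and only if $a\in T$ and $b=v/a$.
\end{fact}

\begin{proof}
From $S_{m,a}^{\ell}=x^{\ell}(x^{\ell}-a)^{p-1}$ we get
$S_{m,b}\circ S_{m,a}=x\bigl(x^{\ell}(x^{\ell}-a)^{p}-b(x^{\ell}-a)\bigr)^{m}$,
which is the first claim. Monic $m$th roots are unique, so this equals
$S(u,v,m)$ exactly when $a^{p}+b=u$ and $ab=v$.
\end{proof}

The second family is from \citet{bgz13}. They report Zieve's remarks that it
occurs in unpublished work of Beals and Zieve and can be derived from rational
functions of \citet{avazan03}.

\begin{fact}\label{fac:M}
Let $p=r+m$ with integers $1<r<m$, and let $a,a^{*},b\in F^{\times}$ satisfy
$a+a^{*}=b^{p}$. Put
\begin{gather}
V=b^{-p}\bigl(ax^{r}+a^{*}(x-b)^{r}\bigr),\qquad
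W=b^{-p}\bigl(a^{*}x^{m}+a(x-b)^{m}\bigr),\label{eq:VW}\\
(g,h)=\bigl(x^{r}(x-a)^{m},\,x^{m}V\bigr),\qquad
(g^{*},h^{*})=\bigl(x^{m}(x-a^{*})^{r},\,x^{r}W\bigr).\label{eq:M}
\end{gather}
These two pairs are distinct decompositions of
$M(a,b,r)=(x(x-b))^{rm}V^{r}W^{m}$.
\end{fact}

\begin{proof}
The linear system
\begin{equation}\label{eq:system}
x^{m}V-(x-b)^{r}W=a,\qquad x^{r}W-(x-b)^{m}V=a^{*}
\end{equation}
has determinant $x^{p}-(x-b)^{p}=b^{p}$, and \eqref{eq:VW} is its unique
solution. Thus $h-a=(x-b)^{r}W$ and $h^{*}-a^{*}=(x-b)^{m}V$, and both
compositions equal $M(a,b,r)$. The four components are monic and original, and
$g\neq g^{*}$ because $r\neq m$.
\end{proof}

Our parameters differ slightly from those of \citet{bgz13}. Their
$S(u_{0},s,\varepsilon,m)$, with $u_{0},s\in F^{\times}$ and
$\varepsilon\in\{0,1\}$, is our $S(\varepsilon u_{0}s^{p},u_{0}s^{p+1},m)$, and
their set $T$ is ours divided by $s$. Every $(u,v)$ arises in this way, with
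$s=1$ if $u=0$ and $s=v/u$ otherwise. In Fact~\ref{fac:M} they also allow
$r>m$, which only exchanges the two decompositions. The letters stand for
\emph{multiply} and \emph{simply original}: $M(a,b,r)$ has no simple root,
whereas $S(u,v,m)-c$ has one for every $c\in K$. The latter holds because the
derivative $v(x^{\ell(p+1)}-ux^{\ell}+v)^{m-1}$ vanishes only at nonzero roots
of $S(u,v,m)$.

The parameters can be read off from a right component.

\begin{lemma}\label{lem:unique}
\begin{enumerate}
\item[(i)] The polynomial $S_{m,a}^{[w]}$ determines $m$ and $a$. It determines
  $w$ if $m>1$, and does not depend on $w$ if $m=1$.
\item[(ii)] For $h$ as in \eqref{eq:M}, the polynomial $h^{[w]}$ determines
  $a$, $b$, $r$, and $w$.
\item[(iii)] No polynomial is of both forms.
\end{enumerate}
\end{lemma}

\begin{proof}
The two derivatives are
\[
-a\bigl((x+w)^{\ell}-a\bigr)^{m-1}
\qquad\text{and}\qquad
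ra^{*}b^{1-p}(x+w)^{m-1}(x+w-b)^{r-1}.
\]
The first has degree $p-1-\ell$ and leading coefficient $-a$. If $m>1$, it then
determines $(x+w)^{\ell}$ and hence $w$. If $m=1$, then $S_{m,a}=x^{p}-ax$ is
fixed by all shifts. The second has two roots of different multiplicities,
which give $r$, $w$, and $b$, and its leading coefficient then gives $a^{*}$
and $a$. Finally, (iii) holds because all roots of the first derivative have
the same multiplicity.
\end{proof}

\section{Root multiplicities in collisions}
\label{sec:mult}

This section is the core of the proof. Throughout, we make the following
assumption, which is symmetric in the two decompositions.

\begin{assumption}\label{ass}
The polynomial $f\in P_{p^{2}}(F)$ has two distinct decompositions $(g,h)$ and
$(g^{*},h^{*})$, and $f'\neq0$.
\end{assumption}

Then $h\neq h^{*}$, and $\kappa=\deg(h-h^{*})$ satisfies $0<\kappa<p$.

\begin{lemma}\label{lem:diff}
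If $R\in F[x]$ has degree $n$ with $0<n<p$, then $R(h)-R(h^{*})$ is nonzero of
degree $p(n-1)+\kappa$. In particular, its degree is not divisible by $p$.
\end{lemma}

\begin{proof}
For $0<i<p$, the quotient $(h^{i}-(h^{*})^{i})/(h-h^{*})$ is a sum of $i$ monic
polynomials of degree $p(i-1)$, and so has that degree. The term of $R$ with
$i=n$ dominates the others.
\end{proof}

\begin{lemma}\label{lem:degrees}
The derivatives of $g$, $h$, $g^{*}$, and $h^{*}$ all have degree $\kappa-1$.
\end{lemma}

\begin{proof}
By the chain rule,
\begin{equation}\label{eq:chain}
f'=g'(h)\,h'={g^{*}}'(h^{*})\,{h^{*}}'.
\end{equation}
So $\deg g'$ and $\deg h'$ are the quotient and remainder of $\deg f'$ on
division by $p$, and the same holds for the starred pair. Put
$d=\deg g'=\deg{g^{*}}'$. The polynomial $R=g-x^{p}$ has degree $d+1<p$, and
$g(h)=g^{*}(h^{*})$ gives
\[
R(h)-R(h^{*})=(g^{*}-g)(h^{*})-(h-h^{*})^{p}.
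\]
The left side has degree $pd+\kappa$, which is not a multiple of $p$. Hence the
leading terms on the right cancel, so that $\deg(g^{*}-g)=\kappa$ and
$pd+\kappa<p\kappa$. This yields $d<\kappa=\deg(g^{*}-g)\leq d+1$. Therefore
$\kappa=d+1$ and $\lc(g')\neq\lc({g^{*}}')$. By \eqref{eq:chain}, also
$\lc(h')\neq\lc({h^{*}}')$, and the common degree of $h'$ and ${h^{*}}'$ is
$\deg(h-h^{*})'=\kappa-1$.
\end{proof}

From now on we write
\[
d=\kappa-1,\qquad \ell=p-1-d\geq1,
\]
so that $\deg f'=pd+d$ and $\deg(h-h^{*})=p-\ell$. For the rest of this
section, we assume that $d>0$.

\begin{lemma}\label{lem:division}
There is some $c\in F$ such that $g'$ divides $g-c$ and ${g^{*}}'$ divides
$g^{*}-c$.
\end{lemma}

\begin{proof}
Let $R$ and $R^{*}$ be the remainders of $g$ modulo $g'$ and of $g^{*}$ modulo
${g^{*}}'$. By \eqref{eq:chain}, $f'$ divides both $(f-R(h))\,h'$ and
$(f-R^{*}(h^{*}))\,{h^{*}}'$. Hence it divides
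\[
\bigl(R(h)-R^{*}(h^{*})\bigr)\,h'\,{h^{*}}'.
\]
This product has degree at most $p(d-1)+2d<\deg f'$, so it is zero and
$R(h)=R^{*}(h^{*})$. Then $R(h)-R(h^{*})=(R^{*}-R)(h^{*})$ is zero or has
degree divisible by $p$. By Lemma~\ref{lem:diff}, $R$ is a constant $c$, and
then $R^{*}=c$ as well.
\end{proof}

A root of $g-c$ has multiplicity $e<p$, since $g'\neq0$, and so it has
multiplicity exactly $e-1$ in $g'$. By Lemma~\ref{lem:division}, $g'$ has no
other roots. Thus $g-c$ has $p-d=\ell+1$ distinct roots in $K$, and so does
$g^{*}-c$. We write
\[
g-c=\prod_{0\leq i\leq\ell}(x-a_{i})^{e_{i}}.
\]
The $e_{i}$ are less than $p$ and their sum is $p$, so their greatest common
divisor is $1$. For a real number $0\leq\lambda<1$, we round the ``$\lambda$th
power'' of $g-c$ down to a polynomial:
\[
G_{\lambda}=\prod_{0\leq i\leq\ell}(x-a_{i})^{\floor{\lambda e_{i}}},\qquad
\nu(\lambda)=\deg G_{\lambda}=\sum_{0\leq i\leq\ell}\floor{\lambda e_{i}}.
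\]
The step function $\nu$ rises from $\nu(0)=0$ to $\sum_{i}(e_{i}-1)=d$, which
is its value near $1$. We define $G_{\lambda}^{*}$ and $\nu^{*}$ in the same
way from $g^{*}-c$.

\begin{lemma}\label{lem:floor}
For all $0\leq\lambda<1$, the polynomial $G_{\lambda}^{*}(h^{*})$ divides
$h'\,G_{\lambda}(h)$, and $\nu^{*}(\lambda)=\nu(\lambda)$.
\end{lemma}

\begin{proof}
For $\beta\in K$, let $e=\mult_{h(\beta)}(g-c)\geq0$ and
$\mu=\mult_{\beta}(h-h(\beta))\geq1$, and define $e^{*}$ and $\mu^{*}$
likewise. Then $\mu e=\mult_{\beta}(f-c)=\mu^{*}e^{*}$, so that
\[
\mu^{*}\floor{\lambda e^{*}}\leq\lambda\mu^{*}e^{*}=\lambda\mu e
<\mu\floor{\lambda e}+\mu .
\]
Both ends are integers, and $\mult_{\beta}(h')\geq\mu-1$. Hence
\[
\mult_{\beta}\bigl(G_{\lambda}^{*}(h^{*})\bigr)=\mu^{*}\floor{\lambda e^{*}}
\leq\mu\floor{\lambda e}+\mu-1\leq\mult_{\beta}\bigl(h'\,G_{\lambda}(h)\bigr),
\]
which proves the divisibility. Taking degrees, we find
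$p\,\nu^{*}(\lambda)\leq d+p\,\nu(\lambda)$. Since $d<p$, we have
$\nu^{*}(\lambda)\leq\nu(\lambda)$, and equality follows by symmetry.
\end{proof}

\begin{lemma}\label{lem:few}
The function $\nu$ takes at most $j=\floor{(p-1)/\ell}$ values.
\end{lemma}

\begin{proof}
We expand rational functions as Laurent series in $1/x$, and write $O(x^{i})$
for a series without terms of degree above $i$. Let $z=(h-h^{*})/h^{*}$, whose
leading term has degree $-\ell$, and let $n=\nu(\lambda)$. Both $G_{\lambda}$
and $G_{\lambda}^{*}$ are monic of degree $n$, so that
\[
\frac{h'\,G_{\lambda}(h)}{G_{\lambda}^{*}(h^{*})}
=h'\,\frac{h^{n}}{(h^{*})^{n}}\bigl(1+O(x^{-p})\bigr)
=h'(1+z)^{n}+O(x^{d-p}).
\]
We compare the coefficients of $x^{d-j\ell}$. The definition of $j$ gives
$d<j\ell<p$, that is, $d-p<d-j\ell<0$. So the error term does not contribute.
Neither does the left side, which is a polynomial by Lemma~\ref{lem:floor}. Let
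$\gamma_{i}$ be the coefficient of $x^{d-j\ell}$ in $h'z^{i}$. This series
starts in degree $d-i\ell$, so $\gamma_{j}\neq0$ and $\gamma_{i}=0$ for $i>j$.
The binomial theorem now yields
\[
\sum_{0\leq i\leq j}\gamma_{i}\binom{n}{i}=0 .
\]
Since $j<p$, this is a polynomial equation for $n$ over $F$ of degree exactly
$j$, and its coefficients do not depend on $\lambda$. It has at most $j$
solutions in $\{0,\dots,d\}$, because these integers are distinct in $F$.
\end{proof}

\begin{proposition}\label{pro:shape}
There are coprime integers $1\leq r<m$ with $p=r+\ell m$, where $r=1$ or
$\ell=1$, such that
\begin{equation}\label{eq:shape}
g-c=(x-\alpha)^{r}A^{m},\qquad g^{*}-c=(x-\alpha^{*})^{r}(A^{*})^{m}.
\end{equation}
Here $\alpha,\alpha^{*}\in F$, the polynomials $A,A^{*}\in F[x]$ are monic of
degree $\ell$, and $A(\alpha)A^{*}(\alpha^{*})\neq0$.
\end{proposition}

\begin{proof}
At a point $0<\lambda<1$, the function $\nu$ jumps by the number of indices $i$
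with $\lambda e_{i}\in\mathbb{Z}$. These cannot be all $\ell+1$ indices, since
the $e_{i}$ have greatest common divisor $1$. So each jump has height at most
$\ell$. By Lemma~\ref{lem:few}, there are at most $j-1\leq d/\ell$ jumps. But
the heights add up to $d$. Hence \emph{every jump has height exactly $\ell$.}

Let $m=\max_{i}e_{i}$, which exceeds $1$ since $d>0$. The first jump is at
$1/m$, and its height shows that exactly $\ell$ of the $e_{i}$ equal $m$. The
remaining one, $r=p-\ell m$, is less than $m$ and coprime to it. If $r>1$, then
the jump at $1/r$ has height $1$, so that $\ell=1$. The same reasoning applies
to $g^{*}$, and it gives the same $m$ and $r$ because $\nu^{*}=\nu$. This
proves \eqref{eq:shape} over $K$.

The polynomial $(g-c)/g'\in F[x]$ is a constant multiple of $(x-\alpha)A$ and
has only simple roots, so $\alpha$ is separable over $F$. As the only root of
$g-c$ with multiplicity $r$, it has no other conjugate. Thus $\alpha\in F$ and
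$A\in F[x]$, and likewise for $\alpha^{*}$ and $A^{*}$.
\end{proof}

\section{Classification}
\label{sec:class}

Unique factorization carries the shape of the left components over to the right
components.

\begin{proposition}\label{pro:pair}
Under Assumption~\ref{ass}, there is some $w\in F$ for which one of the
following holds.
\begin{itemize}
\item[\textnormal{(s)}] All four components of $(g,h)^{[w]}$ and
  $(g^{*},h^{*})^{[w]}$ are of the form $S_{m,a}$, with the same $m$.
\item[\textnormal{(m)}] The pairs $(g,h)^{[w]}$ and $(g^{*},h^{*})^{[w]}$ are,
  in this order, of the form \eqref{eq:M}.
\end{itemize}
\end{proposition}

\begin{proof}
If $d=0$, then each component is $x^{p}-ax=S_{1,a}$ for some $a\neq0$, by
Lemma~\ref{lem:degrees}. So let $d>0$. From \eqref{eq:shape} and
$g(h)=g^{*}(h^{*})$ we obtain
\[
\Bigl(\frac{h-\alpha}{h^{*}-\alpha^{*}}\Bigr)^{r}
=\Bigl(\frac{A^{*}(h^{*})}{A(h)}\Bigr)^{m}.
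\]
As $r$ and $m$ are coprime, the two fractions are $(U/U^{*})^{m}$ and
$(U/U^{*})^{r}$ for some coprime monic $U,U^{*}\in F[x]$, of equal degree $s$.
Hence there are monic $V,W\in F[x]$ with
\begin{equation}\label{eq:four}
\begin{aligned}
h-\alpha&=U^{m}V, &\qquad A(h)&=(U^{*})^{r}W,\\
h^{*}-\alpha^{*}&=(U^{*})^{m}V, &\qquad A^{*}(h^{*})&=U^{r}W.
\end{aligned}
\end{equation}
We have $s\leq\ell$, since $sm\leq p<(\ell+1)m$. On the other hand,
$h-h^{*}-\alpha+\alpha^{*}$ has degree $p-\ell>0$ and equals
$(U-U^{*})\cdot V\sum_{0\leq i<m}U^{i}(U^{*})^{m-1-i}$. The factor after
$U-U^{*}$ has degree $p-s$, because $p\nmid m$. Thus $s=\ell$ and $\deg V=r$.

So $V$ is linear if $r=1$, and $U$ is linear if $r>1$. A shift by $w$ preserves
the form of \eqref{eq:shape} and \eqref{eq:four}, with $x+w$ substituted into
$U$, $U^{*}$, $V$, and $W$. We may therefore assume that $V=x$ in the first
case and $U=x$ in the second. Then $h(0)=0$ gives $\alpha=0$, and $g(0)=0$
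gives $c=0$.

\emph{Case $r=1$.} Here $\alpha^{*}=0$ as well, so each of the four components
is $xB^{m}$ for some monic $B=\sum_{i}B_{i}x^{i}\in F[x]$ of degree $\ell$. Its
derivative $B^{m-1}(B+mxB')$ has degree $d=(m-1)\ell$, and hence
$B+mxB'=\sum_{i}(1+mi)B_{i}x^{i}$ is a nonzero constant. For $0<i<\ell$ we have
$1<1+mi<p$ and thus $B_{i}=0$. So $B=x^{\ell}-a$ with $a\neq0$, which is (s).

\emph{Case $r>1$.} Here $\ell=1$, so that $U^{*}=x-b$ and $A=x-a$ with
$a,b\in F^{\times}$. Evaluating $A^{*}(h^{*})=x^{r}W$ at $0$ shows that
$A^{*}=x$, and so $a^{*}=\alpha^{*}$ is nonzero. Now \eqref{eq:shape} and
\eqref{eq:four} say that the two pairs are given by \eqref{eq:M}, where $V$ and
$W$ satisfy \eqref{eq:system}. The only solution of that system is
\eqref{eq:VW}, and $a+a^{*}=b^{p}$ because $V$ is monic. This is (m).
\end{proof}

For perfect $F$, the next theorem is the classification of
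\citet[Section~5]{bgz13}, together with their corollary that the listed
collisions are maximal.

\begin{theorem}\label{thm:class}
Let $F$ be a field of characteristic $p$. A polynomial $f\in P_{p^{2}}(F)$ has
a $2$-collision if and only if one of the following holds.
\begin{itemize}
\item[\textnormal{(F)}] $f=h^{p}$ for some $h\in P_{p}(F)\setminus\{x^{p}\}$.
\item[\textnormal{(S)}] $f^{[w]}=S(u,v,m)$ for some $w\in F$ and parameters as
  in Fact~\ref{fac:S} with $\#T\geq2$.
\item[\textnormal{(M)}] $f^{[w]}=M(a,b,r)$ for some $w\in F$ and parameters as
  in Fact~\ref{fac:M}.
\end{itemize}
The three cases exclude each other. In case \textnormal{(F)}, the
decompositions of $f$ are the two of Example~\ref{exa:frob}. The decompositions
of $f^{[w]}$ are the $\#T$ pairs $(S_{m,v/t},S_{m,t})$ with $t\in T$ in case
\textnormal{(S)}, and the two pairs \eqref{eq:M} in case \textnormal{(M)}.
\end{theorem}

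\begin{proof}
Each case gives a $2$-collision, by Example~\ref{exa:frob} and
Facts~\ref{fac:S} and \ref{fac:M}. The converse follows from
Lemma~\ref{lem:frob} and Proposition~\ref{pro:pair}. That lemma also lists the
decompositions in case (F), and (F) is the only case with $f'=0$.

In cases (S) and (M), we may assume that $w=0$. Let $(g,h)$ be one of the
listed decompositions, namely the first one in case (M). We apply
Proposition~\ref{pro:pair} to $(g,h)$ and an arbitrary second decomposition. By
Lemma~\ref{lem:unique}, the family and the parameters of the shifted $h$ are
those of $h$ itself, and the shift is by $0$, unless $m=1$, where shifting
changes nothing. So the second decomposition is on the list. Finally, in case
(S) all right components are shifts of some $S_{m,t}$, which rules out (M) by
Lemma~\ref{lem:unique}(iii).
\end{proof}

\section{Counting at degree $p^{2}$}
\label{sec:count}

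Let $F=\Fq$. We count decompositions first and then divide by their number per
polynomial. For case (S) we need the size of $T$. The following lemma is a
variant of the counts of \citet{blu04} and \citet{ggz10}. Its proof uses the
standard device of moving a known root to infinity.

\begin{lemma}\label{lem:roots}
Let $N_{k}$ be the number of pairs $(a,b)\in(\Fq^{\times})^{2}$ for which
$t^{p+1}-(a^{p}+b)t+ab$ has exactly $k$ roots $t\in\Fq$. Then $N_{k}=0$ for
$k\notin\{1,2,p+1\}$, and
\[
N_{2}=\frac{(q-1)^{2}(p-2)}{p-1},\qquad N_{p+1}=\frac{(q-1)(q-p)}{p(p-1)}.
\]
\end{lemma}

\begin{proof}
The polynomial equals $t(t-a)^{p}-b(t-a)$. One root is $a$, and under
$t=a+1/y$ the others correspond to the solutions $y\in\Fq$ of
\begin{equation}\label{eq:affine}
by^{p}-ay=1 .
\end{equation}
The left side is an $\Fp$-linear map of $\Fq$ to itself. If $a/b$ is a
$(p-1)$st power, then its kernel has $p$ elements, and \eqref{eq:affine} has
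$0$ or $p$ solutions. Otherwise the map is bijective and there is exactly one
solution. The $(p-1)$st powers have index $p-1$ in $\Fq^{\times}$, which gives
$N_{2}$.

To obtain a triple $(a,b,y)$ satisfying \eqref{eq:affine}, we choose $y\neq0$
and $a\notin\{0,-1/y\}$, and solve for $b\neq0$. Hence
$N_{2}+pN_{p+1}=(q-1)(q-2)$, which gives $N_{p+1}$.
\end{proof}

Let $\tau$ be the number of positive divisors of $p-1$, and let
$\delta_{p,2}$ be $1$ if $p=2$ and $0$ otherwise.

\begin{theorem}\label{thm:ck}
We have
\begin{align*}
c_{2}&=q^{p-1}-1+\frac{(\tau q-q+1)(q-1)^{2}(p-2)}{2(p-1)}\\
&\qquad+(1-\delta_{p,2})\frac{q(q-1)(q-2)(p-3)}{4},\\
c_{p+1}&=\frac{(\tau q-q+1)(q-1)(q-p)}{p(p^{2}-1)},
\end{align*}
and $c_{k}=0$ for all other $k\geq2$. Consequently,
$c_{1}=q^{2p-2}-2c_{2}-(p+1)c_{p+1}$.
\end{theorem}

\begin{proof}
We add the contributions of the three cases of Theorem~\ref{thm:class}. Case
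(F) contributes $q^{p-1}-1$ to $c_{2}$.

In case (S), all decompositions are of the form $(S_{m,b},S_{m,a})^{[w]}$,
where we take $w=0$ if $m=1$. There are $\tau q-q+1$ choices for $(m,w)$, and
by Lemma~\ref{lem:unique}(i), distinct quadruples $(m,w,a,b)$ give distinct
pairs. Let $k\geq2$. By Fact~\ref{fac:S} and Theorem~\ref{thm:class}, the
decompositions of those polynomials in case (S) that have exactly $k$ of them
come precisely from the $N_{k}$ pairs $(a,b)$ of Lemma~\ref{lem:roots}. So this
case contributes $(\tau q-q+1)N_{k}/k$ to $c_{k}$.

In case (M), a polynomial has two decompositions. We may apply
Proposition~\ref{pro:pair} to them in either order, so each is a shift of a
first pair in \eqref{eq:M}. By Lemma~\ref{lem:unique}(ii), these shifts
correspond bijectively to the quadruples $(w,b,a,r)$. There are $q$ choices for
$w$, then $q-1$ for $b$, and $q-2$ for $a\notin\{0,b^{p}\}$. For $1<r<p/2$
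there are $(p-3)/2$ choices if $p$ is odd, and none if $p=2$. Half the product
of these numbers is the contribution to $c_{2}$.
\end{proof}

We arrive at the main result of \citet[Section~6]{bgz13}.

\begin{theorem}\label{thm:main}
The number of decomposable monic original polynomials of degree $p^{2}$ over a
finite field $\Fq$ of characteristic $p$ is
\begin{align*}
\#D_{p^{2}}(\Fq)&=q^{2p-2}-q^{p-1}+1
-\frac{(\tau q-q+1)(q-1)(qp-p-2)}{2(p+1)}\\
&\qquad-(1-\delta_{p,2})\frac{q(q-1)(q-2)(p-3)}{4}.
\end{align*}
\end{theorem}

\begin{proof}
By \eqref{eq:loss}, this number is $q^{2p-2}-c_{2}-pc_{p+1}$. We insert the
values from Theorem~\ref{thm:ck} and use
\[
\frac{(q-1)(p-2)}{2(p-1)}+\frac{q-p}{p^{2}-1}=\frac{qp-p-2}{2(p+1)}.\qedhere
\]
\end{proof}

\section{Conclusion}

The classification at degree $p^{2}$ rests on two observations: a multiple of
$f'$ of small degree vanishes (Lemma~\ref{lem:division}), and a polynomial has
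no terms of negative degree (Lemma~\ref{lem:few}). We never need to know how
many points a fiber of $h$ shares with a fiber of $h^{*}$, which is the
information that ramification theory supplies in the earlier proof.

\citet{bgz13} also give recognition algorithms, and results under additional
hypotheses for components whose degree is a higher power of $p$. We have not
treated these. For such degrees, the polynomial equation in
Lemma~\ref{lem:few} no longer suffices, since distinct values of $\nu$ may
agree modulo $p$. It would be interesting to find a substitute for it.

\end{document}
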